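# The envelopment problem for Hom-Lie algebras is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelopment problem asks whether every Hom-Lie algebra embeds in a Hom-associative algebra. We show that the answer is no, and that no algorithm decides which ones do, even among finite-dimensional nilpotent multiplicative algebras. Over every field, some of these algebras have a Hom-associative envelope but no finite-dimensional one. In the positive direction, we solve the problem in characteristic zero for perfect centerless algebras with bijective twisting map: the embeddable ones are exactly the rescaled monoidal Hom-Lie algebras of Caenepeel and Goyvaerts. We also prove Ado's theorem for monoidal Hom-Lie algebras over any field.

## 1. Introduction

A *Hom-algebra* over a field $k$ is a vector space with a bilinear product and a linear self-map $\alpha$. Morphisms commute with $\alpha$, and ideals and subalgebras are $\alpha$-stable. A Hom-algebra is *Hom-associative* [MS] if
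$$\alpha(a)(bc)=(ab)\alpha(c).$$
It is *Hom-Lie* [HLS] if its product is alternating and
$$[\alpha a,[b,c]]+[\alpha b,[c,a]]+[\alpha c,[a,b]]=0 .$$
It is *multiplicative* if $\alpha$ preserves the product, and *monoidal* [CG] if in addition $\alpha$ is bijective. Units are not required. If $\sigma$ is an endomorphism of an associative algebra $C$, then the product $\sigma(ab)$ and the map $\alpha=\sigma$ define a multiplicative Hom-associative algebra $C_\sigma$, the *Yau twist* of $C$.

The commutator turns a Hom-associative algebra $A$ into a Hom-Lie algebra $A^-$. Call a Hom-Lie algebra $L$ *special* if it embeds in some $A^-$, and *strongly special* if $A$ can be chosen multiplicative. Thus $L$ is special exactly when it embeds in Yau's universal enveloping algebra $U(L)$ [Y]. This is the minimal content of a Poincaré–Birkhoff–Witt (PBW) theorem.

### Previous results

Caenepeel and Goyvaerts [CG] constructed the enveloping Hom-Hopf algebra of a monoidal Hom-Lie algebra. They suggested that multiplicativity and invertibility of $\alpha$ are needed for a good theory.

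Hellström, Makhlouf and Silvestrov [HMS, §2.3] posed the *envelopment problem*: is every Hom-Lie algebra special? PBW theorems are known for multiplicative algebras with $\alpha^2=\mathrm{id}$ [GZZ] and, in characteristic zero, for all monoidal algebras [JKL].

Makhlouf and Zusmanovich [MZ] record the envelopment problem as open. They proved Ado's theorem (embedding in a finite-dimensional Hom-associative algebra) for finite-dimensional nilpotent monoidal algebras over algebraically closed fields of characteristic zero. They asked whether nilpotency, multiplicativity, invertibility or the restriction on the field can be removed.

### New results

Fix a field $k$ with prime field $k_0$. A *table* is a list of structure constants in $k_0$, for the bracket and for $\alpha$, of a finite-dimensional nilpotent multiplicative Hom-Lie algebra. Write $L^1=L$ and $L^{n+1}=[L,L^n]$.

**Theorem A.** *No algorithm decides whether a table is special, and none decides whether it is strongly special. More precisely, no recursively enumerable set of tables contains all strongly special tables and consists only of special ones. This remains true if we restrict to tables with $L^{12}=0$ and $\alpha^{11}=\alpha^{10}$.*

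So the PBW theorem cannot be repaired by a necessary and sufficient condition that can be checked on structure constants. Ado's theorem fails even when an envelope exists.

**Theorem B.** *Over every field there is a finite-dimensional nilpotent multiplicative Hom-Lie algebra that is strongly special but embeds in no finite-dimensional Hom-associative algebra.*

The next theorem does not assume multiplicativity. It shows that embeddability forces it, up to rescaling. The *centroid* of a Lie algebra consists of the linear maps commuting with all inner derivations.

**Theorem C.** *Let $\operatorname{char}k=0$. Let $L$ be a Hom-Lie algebra of any dimension with $\alpha$ bijective, $[L,L]=L$ and zero center. The following are equivalent.*

1. *$L$ is special.*
2. *$L$ satisfies the identity*
$$[[\alpha a,\alpha b],\alpha[c,d]]=[\alpha[a,b],[\alpha c,\alpha d]].\tag{S}$$
3. *There are a Lie bracket $\{\,,\}$ on $L$, an automorphism $\sigma$ of this Lie algebra, and an invertible element $\kappa$ of its centroid, such that $\alpha=\kappa\sigma$ and $[a,b]=\kappa\sigma\{a,b\}$.*

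Condition 3 says that $L$ is a monoidal Hom-Lie algebra with both structure maps multiplied by $\kappa$. We also show that two motivating examples of the subject, the $q$-Witt algebra and the $q$-deformed $\mathfrak{sl}_2$, have $U(L)=0$ for generic $q$.

**Theorem D.** *Over any field, every finite-dimensional monoidal Hom-Lie algebra embeds in a finite-dimensional monoidal Hom-associative algebra.*

Thus nilpotency and the restriction on the field can be removed from the theorem of [MZ], while multiplicativity and invertibility cannot.

The idea behind Theorem A is that in a suitably truncated Hom-Lie algebra, only boundedly many nested brackets survive. A Hom-associative envelope, however, can store an arbitrarily high power $x^n$ in a single factor. Products with a bounded number of factors can then simulate a counter machine. The main step is Proposition 3.1.

## 2. Identities in Hom-associative algebras

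Let $A$ be Hom-associative, not necessarily multiplicative.

**Example 2.1.** Let $L$ have basis $x,y$, with $[x,y]=y$, $\alpha x=x$ and $\alpha y=0$. This algebra is multiplicative. It is Hom-Lie because the Hom-Jacobi expression is alternating and trilinear.

Consider a morphism $L\to A^-$, and let $\lambda,\rho$ be left and right multiplication by $x$ on $A$. Hom-associativity gives
$$\lambda\rho=\rho\lambda,\qquad \lambda^2y=(xx)\alpha(y)=0,\qquad \rho^2y=\alpha(y)(xx)=0.$$
Hence $y=(\lambda-\rho)^3y=0$ in $A$. So $L$ is not special, over any field.

For longer products, define $\mu(a)=a$ and
$$\mu(a_1,\dots,a_n)=\alpha^{n-2}(a_1)\,\mu(a_2,\dots,a_n)\qquad(n\ge2).$$

**Lemma 2.2.** *For $1\le i<n$,*
$$\mu(a_1,\dots,a_n)=\mu(\alpha a_1,\dots,\alpha a_{i-1},\ a_ia_{i+1},\ \alpha a_{i+2},\dots,\alpha a_n).\tag{1}$$

*Proof.* We use induction on $n$; the case $n=2$ is trivial. For $i\ge2$, apply the induction hypothesis to $\mu(a_2,\dots,a_n)$ in the definition. It remains to compare the right sides for $i=1$ and $i=2$. By induction they equal
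$$\mu\big((a_1a_2)\alpha(a_3),\alpha^2a_4,\dots\big)\quad\text{and}\quad\mu\big(\alpha(a_1)(a_2a_3),\alpha^2a_4,\dots\big),$$
and these agree. ∎

In particular, $\mu$ depends on two adjacent arguments only through their product. Iterating (1) gives, for a tuple $\mathbf b$ of length $m$,
$$\mu(a,\mathbf b)=\alpha^{m-1}(a)\,\mu(\mathbf b),\qquad \mu(\mathbf b,a)=\mu(\mathbf b)\,\alpha^{m-1}(a).\tag{2}$$
Computing $\mu(a,b,c,d)$ in two ways gives
$$\big(\alpha(a)\alpha(b)\big)\,\alpha(cd)=\alpha(ab)\,\big(\alpha(c)\alpha(d)\big).\tag{3}$$
Consequences of Hom-associativity of this kind are studied in [G, HMS].

Antisymmetrizing (3) gives $[\alpha a,\alpha b]\cdot\alpha[c,d]=\alpha[a,b]\cdot[\alpha c,\alpha d]$. Together with the same equation for the two pairs exchanged, this shows that **every $A^-$ satisfies (S)**.

Call $e\in A$ *good* if $e=\alpha[c,d]=[\alpha c,\alpha d]$ for some $c,d\in A$. Antisymmetrizing (3) in one pair only shows that, for good $e$ and all $a,b\in A$,
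$$\alpha(ab)\,e=\big(\alpha(a)\alpha(b)\big)\,e,\qquad e\,\alpha(ab)=e\,\big(\alpha(a)\alpha(b)\big).\tag{4}$$
This will substitute for multiplicativity of $A$.

Let $X$ be a family of pairwise commuting, $\alpha$-fixed, good elements of $A$. For a nonempty word $h=x_1\cdots x_n$ in $X$, put $\langle h\rangle=\mu(x_1,\dots,x_n)$. By (1), $\langle h\rangle$ does not depend on the order of the letters. By (2),
$$\langle xh\rangle=x\langle h\rangle,\qquad\langle hx\rangle=\langle h\rangle x\qquad(x\in X).\tag{5}$$

**Lemma 2.3.** *An argument $\alpha\langle h\rangle$ of $\mu$ that is adjacent to a good argument can be replaced by $\langle h\rangle$ without changing the value.*

*Proof.* By (1) it suffices to show that $\alpha\langle h\rangle\cdot e=\langle h\rangle\cdot e$ and $e\cdot\alpha\langle h\rangle=e\cdot\langle h\rangle$ for all good $e$. This is clear for words of length one. Suppose it holds for $h$. Since $x\in X$ is fixed and good, (4) and (5) give
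$$\alpha\langle hx\rangle\cdot e=(\alpha\langle h\rangle\cdot x)\,e=(\langle h\rangle x)\,e=\langle hx\rangle\, e.$$
The same computation works with $e$ on the left. ∎

## 3. From word problems to finite-dimensional Hom-Lie algebras

Let $X,Y$ be disjoint finite sets, and let
$$F=k\langle X\cup Y\rangle/(xx'-x'x:\ x,x'\in X).$$
This is a unital associative algebra. Grade it by the number of letters from $Y$; the word *degree* will refer to this grading. Fix the following data:

- a finite set $R\subset F$ of homogeneous elements, each a linear combination of elements $y$ and $[g,y]$ with $y\in Y$ and $g\in X\cup Y$;
- an element $w=[y_1,[y_2,\dots,[y_{r-1},y_r]\dots]]$, with $y_i\in Y$ and $r\ge1$.

Put $D=2r+3$.

### The construction

Let $W=k\langle\partial,t\rangle/(\partial t-t\partial-1)$ be the Weyl algebra. For a unital associative algebra $B$, the direct product $(B\otimes W)^{D+2}$ has the endomorphism
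$$\alpha(e_{-1},e_0,\dots,e_D)=(e_{-1},e_{-1},e_0,\dots,e_{D-1}).$$
Let $\mathcal A(B)$ be its Yau twist. It is a multiplicative Hom-associative algebra, functorial in $B$.

Identify $e\in B\otimes W$ with the constant sequence. For $0\le i\le D$, let $e^{(i)}$ be the sequence with $e$ in position $i$ and zeros elsewhere. We call $i$ its *level*, and set $e^{(D+1)}=0$. Constant sequences are $\alpha$-fixed and have their usual commutators. Moreover,
$$\alpha e^{(i)}=e^{(i+1)},\qquad [e,f^{(i)}]=(ef-fe)^{(i+1)},\qquad [e^{(i)},f^{(j)}]=\delta_{ij}(ef-fe)^{(i+1)}.$$

Inside $F\otimes W$, omitting tensor signs, put
$$\mathfrak h=\operatorname{span}\{t,\ x\partial,\ x: x\in X\},$$
$$N_0=\operatorname{span}\{y\partial:y\in Y\},\qquad N_{i+1}=N_i+[\mathfrak h+N_i,N_i].$$
Then $\mathfrak h$ is a Lie algebra whose only nonzero basic brackets are $[x\partial,t]=x$. The space
$$L_0=\mathfrak h\oplus N_0^{(0)}\oplus\dots\oplus N_D^{(D)}$$
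is a finite-dimensional subalgebra of $\mathcal A(F)^-$. For $n\ge3$, the space $L_0^n$ lies in levels $\ge n-2$. Hence $L_0^{D+3}=0$. Also $\alpha^{D+2}=\alpha^{D+1}$.

Since $y=[y\partial,t]$, we have $Y\subset N_1$, $R\subset N_2$ and $w\in N_r$. Define
$$L=L_0\big/\big(\text{ideal generated by all }\rho^{(2)},\ \rho\in R\big),\qquad z=\text{the image of }w^{(D)}\text{ in }L.$$
Then $L$ is finite-dimensional, nilpotent and multiplicative. When $k=k_0$, both $L$ and $z$ are computable from $(X,Y,R,w)$ by linear algebra, because $F\otimes W$ has a monomial basis with computable multiplication.

Let $f:L\to A^-$ be a morphism, with $A$ any Hom-associative algebra. We use the same symbols for elements of $L_0$ and their images in $A$. Since $L_0$ is multiplicative, every element $\alpha[c,d]$ with $c,d\in L_0$ is good in $A$. In particular, the following elements are good:
$$x\quad(x\in X),\qquad y^{(i)}\quad(i\ge2),\qquad [g,y]^{(i)}\quad(i\ge3).\tag{6}$$
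The elements of $X$ also commute and are $\alpha$-fixed. So $\langle h\rangle\in A$ is defined for each nonempty word $h$ in $X$.

**Proposition 3.1.**

(a) *If $w\neq0$ in $F/(R)$, then $z$ has nonzero image in some strongly special quotient of $L$.*

(b) *Let $f:L\to A^-$ be any morphism as above, and let $H$ be any set of nonempty words $h$ in $X$ with $\langle h\rangle=0$. If $w$ lies in the ideal of $F$ generated by $R\cup H$, then $f(z)=0$.*

In particular, taking $H=\varnothing$, the element $z$ vanishes in $U(L)$ if and only if $w=0$ in $F/(R)$.

*Proof.* (a) The map $L_0\to\mathcal A(F/(R))^-$ kills each $\rho^{(2)}$ and does not kill $w^{(D)}$. Its image is the required quotient.

(b) Let $F_r$ be the degree $r$ component of $F$. We construct a linear map $\Phi:F_r\to A$ that vanishes on the degree $r$ part of the ideal $(R\cup H)$ and sends $w$ to $f(z)$.

*Step 1: definition of $\Phi$.* Let $p$ be a word of degree $r$. A *run* of $p$ is a maximal nonempty subword in the letters $X$. A *cutting* of $p$ is a factorization into $n\le 2r+2$ nonempty blocks such that:

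- each block is a letter of $Y$ or a word in $X$;
- each run contains at most one *long* block, meaning a block of length at least $2$.

The *value* of the cutting is $\mu(e_1,\dots,e_n)$, where
$$e_i=\begin{cases}\langle h\rangle&\text{if the $i$th block is the word $h$ in $X$},\\ y^{(D+1-n)}&\text{if the $i$th block is }y\in Y.\end{cases}$$
Since $D+1-n\ge2$, all one-letter blocks give good arguments, by (6). The *coarsest* cutting has the runs and the $Y$-letters as its blocks. It has at most $2r+1$ blocks.

We claim that all cuttings of $p$ have the same value. Suppose some run contains at least two blocks. Choose two adjacent blocks in it, including its long block if it has one. Merging them gives another cutting.

Apply (1) at this position. At least one of the two blocks is a single letter, so by (5) the product of their arguments is the argument of the merged block. Every other argument is acted on by $\alpha$. This fixes single letters from $X$, and raises the level of each $Y$-letter by one, as the new cutting requires.

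The only remaining discrepancy is that a long block $h$ in another run now contributes $\alpha\langle h\rangle$. Such a block has a neighbor, and each of its neighbors is a single letter. Lemma 2.3 therefore replaces $\alpha\langle h\rangle$ by $\langle h\rangle$. So merging preserves the value. Repeated merging leads to the coarsest cutting, which proves the claim.

Let $\Phi(p)$ be the common value. The coarsest cutting shows that it is unchanged when letters within a run are permuted. Hence $\Phi$ extends to a linear map on $F_r$.

*Step 2: $\Phi$ kills the ideal.* If $p$ contains a subword from $H$, then the run containing that subword contributes the argument $0$, by (5). Thus $\Phi(p)=0$.

Now let $\rho\in R$, and let $u,v$ be possibly empty words with $\deg(u\rho v)=r$. Cut $u$ and $v$ into their runs and $Y$-letters, obtaining $j$ blocks in total. Since $\deg u+\deg v\le r-1$, we have $j\le 2r$, and so $D-j\ge3$. Let $\mathbf u,\mathbf v$ be the corresponding tuples of arguments, with $Y$-letters at level $D-j$.

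For a term $y$ of $\rho$, the resulting cutting of $uyv$ into $j+1$ blocks gives
$$\Phi(uyv)=\mu(\mathbf u,\ y^{(D-j)},\ \mathbf v).$$

For a term $[g,y]$ of $\rho$, cut $ugyv$ and $uygv$ into $j+2$ blocks, keeping $g$ and $y$ as single blocks. These are cuttings, since no run meets both $u$ and $v$. Apply (1) to the two inserted letters and subtract. The middle argument becomes $[g,y]^{(D-j)}$, which is good by (6).

The other arguments are those of $\mathbf u$ and $\mathbf v$, except that each $\langle h\rangle$ is replaced by $\alpha\langle h\rangle$. Each such argument is adjacent to a $Y$-letter or to the middle argument. Lemma 2.3 gives
$$\Phi(u[g,y]v)=\mu(\mathbf u,\ [g,y]^{(D-j)},\ \mathbf v).$$
Summing over the terms of $\rho$, we obtain
$$\Phi(u\rho v)=\mu(\mathbf u,\rho^{(D-j)},\mathbf v)=0,$$
because $\rho^{(D-j)}=\alpha^{D-j-2}\rho^{(2)}$ vanishes in $L$.

The generators of $(R\cup H)$ are homogeneous, so the elements just considered span its degree $r$ part.

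*Step 3: the value on $w$.* Cut each monomial of $w$ into its $r$ letters, and put $e_i=y_i^{(D+1-r)}$. By (2) and induction on the length of the commutator,
$$\Phi(w)=[\alpha^{r-2}e_1,[\alpha^{r-3}e_2,\dots,[e_{r-1},e_r]\dots]]=w^{(D)}=f(z).$$
For $r=1$ this simply reads $\Phi(w)=y_1^{(D)}$. By Step 2, $f(z)=0$. ∎

## 4. Undecidability and the failure of Ado's theorem

A *two-counter machine* has states $0,1,\dots,n$ and two counters with values in $\mathbb N$. State $0$ is the halting state. Every other state $q$ carries one instruction, of one of the following forms, with $i\in\{1,2\}$:

- add $1$ to counter $i$ and go to $q'$;
- if counter $i$ is positive, subtract $1$ from it and go to $q'$; otherwise go to $q''$ (a *zero step*).

A *configuration* is a triple $(q,m_1,m_2)$, and the machine starts at $(1,0,0)$. By Minsky's theorem [M], the set of machines that never halt is not recursively enumerable.

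The following encoding uses a standard method; compare [Sa, U]. Take
$$X=\{x_1,x_2\},\qquad Y=\{a_1,a_2,b_0,\dots,b_n\},\qquad w=[a_1,[a_2,b_1]].$$
Let $R$ consist of
$$[x_2,a_1],\qquad[x_1,a_2],\qquad[a_1,a_2],\qquad b_0,$$
together with the following elements for each state $q\ne0$:

- $b_q-[x_i,b_{q'}]$, for an instruction of the first form;
- $[x_i,b_q]-b_{q'}$ and $[a_i,b_q]-[a_i,b_{q''}]$, for an instruction of the second form.

These data satisfy the hypotheses of Section 3, with $r=3$ and $D=9$.

**Lemma 4.1.** *The element $w$ is zero in $F/(R)$ if and only if the machine halts.*

*Proof.* Assign to the configuration $(q,m_1,m_2)$ the element
$$\operatorname{ad}(a_1)\operatorname{ad}(a_2)\operatorname{ad}(x_1)^{m_1}\operatorname{ad}(x_2)^{m_2}\,b_q\in F/(R).$$
Additions and subtractions preserve this element, by the relations and because $x_1,x_2$ commute. In a zero step on counter $i$ we have $m_i=0$. Then $\operatorname{ad}(a_i)$ commutes with all other operators present, so the relation $[a_i,b_q]=[a_i,b_{q''}]$ applies. The initial configuration gives $w$, and halting configurations give $0$. Thus halting implies $w=0$.

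For the converse we construct a representation. Let $M$ be the vector space with the configurations as basis, and let $S_i$ be the operator adding $1$ to counter $i$. Let $K\subset M$ be spanned by all halting configurations and all differences $c-c'$, where $c\to c'$ is an addition or subtraction step. Let $K_i$ be spanned by $K$ and the differences for zero steps on counter $i$. Then $K$ is stable under $S_1$ and $S_2$, and $K_i$ is stable under $S_j$ for $j\ne i$.

Put
$$V=k\oplus M/K\oplus M/K_1\oplus M/K_2\oplus M/(K_1+K_2).$$
For $\{i,j\}=\{1,2\}$, define operators on $V$ as follows, each being zero on the summands not mentioned:

- $x_i$ acts as $S_i$ on $M/K$ and on $M/K_j$;
- $a_i$ acts by the projections $M/K\to M/K_i$ and $M/K_j\to M/(K_1+K_2)$;
- $b_q$ sends $1\in k$ to the class of $(q,0,0)$ in $M/K$.

On each summand we have $[x_1,x_2]=[x_j,a_i]=[a_1,a_2]=0$. For $g\in\{x_1,x_2,a_1,a_2\}$ we have $b_qg=0$, so $[g,b_q]=gb_q$. The remaining relations therefore hold by the definitions of $K$ and $K_i$. Hence $V$ is an $F/(R)$-module. The element $w$ sends $1$ to the class of $(1,0,0)$ in $M/(K_1+K_2)$.

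Consider the functional on $M$ equal to $1$ on configurations from which the machine runs forever, and to $0$ on the others. It vanishes on $K_1+K_2$. If the machine does not halt, it takes the value $1$ on $(1,0,0)$, so $w\ne0$. ∎

**Proof of Theorem A.** By extension and restriction of scalars, a table is special over $k$ if and only if it is special over $k_0$. The same holds for strong speciality. So assume $k=k_0$.

Suppose $\mathcal S$ is a recursively enumerable set of special tables that contains all strongly special tables with $L^{12}=0$ and $\alpha^{11}=\alpha^{10}$. Given a machine, compute $(L,z)$ as in Section 3. Every quotient of $L$ satisfies these two conditions. We claim that
$$\text{the machine never halts}\iff L\text{ has an ideal }I\text{ with }z\notin I\text{ and }L/I\in\mathcal S.$$

If the machine never halts, Lemma 4.1 and Proposition 3.1(a) supply $I$. If it halts, Lemma 4.1 and Proposition 3.1(b) show that $z$ vanishes in every special quotient of $L$. This proves the claim.

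The ideals of $L$ can be enumerated by listing finite subsets of $L$ and testing their spans. So the right side of the claim is a recursively enumerable condition on the machine. This contradicts Minsky's theorem. ∎

**Corollary 4.2.** *Let $k$ be algebraically closed. No first-order sentence in the two-sorted language of Hom-algebras over a field characterizes speciality, or strong speciality, among finite-dimensional nilpotent multiplicative Hom-Lie $k$-algebras.*

*Proof.* For a given table, such a sentence translates effectively into a sentence about the field $k$. The first-order theory of an algebraically closed field is decidable, so this would contradict Theorem A. ∎

**Proof of Theorem B.** Let $\mathcal S$ be the set of tables that, over the algebraic closure $\bar k$, embed in a finite-dimensional Hom-associative algebra. For a fixed table and a fixed target dimension, this is a first-order statement about $\bar k$, hence decidable. So $\mathcal S$ is recursively enumerable.

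All members of $\mathcal S$ are special. By Theorem A, some strongly special table is not in $\mathcal S$. The corresponding $k$-algebra has no finite-dimensional envelope, since extending scalars would give one over $\bar k$. ∎

**An explicit example in characteristic zero.** Take $X=\{x\}$, $Y=\{y\}$, $R=\{[x,y]-y\}$ and $w=y$. Here $F/(R)$ is the ordinary enveloping algebra of the two-dimensional nonabelian Lie algebra, so $w\ne0$ in it. The image $\bar L$ of $L$ in $\mathcal A(F/(R))^-$ is therefore strongly special, and $z\ne0$ in $\bar L$.

Let $f:\bar L\to A^-$ be a morphism with $\dim A<\infty$. Define a linear map from the nonunital tensor algebra of $\mathfrak h$ to $A$ by
$$g_1\otimes\dots\otimes g_n\longmapsto\mu(g_1,\dots,g_n).$$
By (2), its kernel is a two-sided ideal. The kernel has finite codimension and contains all elements $g\otimes g'-g'\otimes g-[g,g']$.

In the quotient associative algebra, with a unit adjoined, $x$ commutes with $t$. Hence $x^n=[x^{n-1}\cdot(x\partial),t]$ for every $n\ge1$. All positive powers of $x$ thus have trace zero in the regular representation, so $x$ is nilpotent. This means that $\langle x^m\rangle=0$ for some $m$.

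Modulo $R$ we have $y=\operatorname{ad}(x)^{2m-1}y$, and every monomial on the right contains $x^m$. Proposition 3.1(b) with $H=\{x^m\}$ gives $f(z)=0$. So $\bar L$ has no finite-dimensional envelope.

## 5. Bijective twisting maps

We use two published results.

- **Brešar–Zhao** [BZ, Corollary 3.3]. Let $\mathfrak g$ be a perfect centerless Lie algebra in characteristic different from $2$. Every linear map $\gamma$ with $\{\gamma a,a\}=0$ for all $a$ lies in the centroid. Consequently, the centroid consists exactly of the maps satisfying $\{\gamma a,b\}=\{a,\gamma b\}$.
- **Cohn** [C]. A Lie algebra over a commutative $\mathbb Q$-algebra $\Gamma$ embeds in its universal enveloping algebra over $\Gamma$.

**Proof of Theorem C.** The implication $1\Rightarrow2$ was proved in Section 2.

$2\Rightarrow3$. Define $P,Q:\Lambda^2L\to L$ by
$$P(a\wedge b)=[\alpha a,\alpha b],\qquad Q(a\wedge b)=\alpha[a,b].$$
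Both maps are onto, and (S) says that $[P\xi,Q\eta]=[Q\xi,P\eta]$. Since the center is zero, $\ker P=\ker Q$. Thus $P=\theta Q$ for a linear bijection $\theta$ of $L$, and $[\theta a,b]=[a,\theta b]$.

Put $\{a,b\}=\alpha^{-1}[a,b]$ and $\kappa=\alpha^{-1}\theta\alpha$. Then
$$\{\alpha a,\alpha b\}=\kappa\alpha\{a,b\}.\tag{7}$$
It follows that
$$[\alpha a,[b,c]]=\alpha\{\alpha a,\alpha\{b,c\}\}=\alpha\kappa\alpha\{a,\{b,c\}\}.$$
The Hom-Jacobi identity therefore makes $\mathfrak g=(L,\{\,,\})$ a Lie algebra. It is perfect and centerless. By [BZ], $\theta$ lies in its centroid $\Gamma$.

For any linear map $\gamma$, put $\gamma'=\alpha\gamma\alpha^{-1}$. By (7),
$$\{\gamma'\alpha a,\alpha b\}-\{\alpha a,\gamma'\alpha b\}=\kappa\alpha\big(\{\gamma a,b\}-\{a,\gamma b\}\big).$$
Hence $\gamma\in\Gamma$ if and only if $\gamma'\in\Gamma$. In particular $\kappa\in\Gamma$, and so $\kappa^{-1}\in\Gamma$. For $\sigma=\kappa^{-1}\alpha$, equation (7) now gives
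$$\{\sigma a,\sigma b\}=\kappa^{-2}\{\alpha a,\alpha b\}=\sigma\{a,b\}.$$

$3\Rightarrow1$. The Lie algebra $\mathfrak g=(L,\{\,,\})$ is perfect, so its centroid $\Gamma$ is commutative and $\mathfrak g$ is a Lie algebra over $\Gamma$. By [C], it embeds in its enveloping $\Gamma$-algebra $E$.

The map $\sigma$ is semilinear for the automorphism $\tau(\gamma)=\sigma\gamma\sigma^{-1}$ of $\Gamma$. It therefore extends to a $\tau$-semilinear automorphism of $E$. On $E$ define
$$a*b=\kappa\sigma(ab),\qquad \alpha(a)=\kappa\sigma(a).$$
Both $\alpha(a)*(b*c)$ and $(a*b)*\alpha(c)$ equal $\kappa\,\tau(\kappa)^2\sigma^2(abc)$. So $(E,*,\alpha)$ is Hom-associative, and its commutator algebra contains $L$. ∎

**Proposition 5.1.** *Let $\operatorname{char}k=0$, and let $q\in k^\times$ not be a root of unity. Then $U(L)=0$ for each of the following Hom-Lie algebras.*

(a) *The $q$-Witt algebra* [HLS], *with basis $d_n$ $(n\in\mathbb Z)$ and*
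$$[d_m,d_n]=\frac{q^m-q^n}{q-1}\,d_{m+n},\qquad\alpha d_n=(1+q^n)d_n.$$

(b) *The $q$-deformed $\mathfrak{sl}_2$* [HMS, §1.1], *with*
$$[h,e]=2e,\quad[h,f]=-2qf,\quad[e,f]=\tfrac{1+q}2h,\qquad\alpha e=qe,\quad\alpha h=qh,\quad\alpha f=q^2f.$$

*Proof.* The kernel of $L\to U(L)$ is an ideal containing every difference of the two sides of (S). Since $L$ generates $U(L)$, it suffices to show that this ideal is $L$.

(a) At $(d_1,d_2,d_0,d_1)$ the difference is
$$-(1-q^2)^2\,[[d_1,d_2],[d_0,d_1]],$$
a nonzero multiple of $d_4$. Bracketing $d_4$ with basis elements gives every $d_n$ with $n\ne8$. Finally, $d_8$ is a multiple of $[d_3,d_5]$.

(b) At $(e,f,h,e)$ the difference is $2(1+q)(q^4-q^3)e$. The element $e$ generates the whole algebra as an ideal. ∎

## 6. Ado's theorem for monoidal Hom-Lie algebras

We use the following classical facts about a finite-dimensional Lie algebra $\mathfrak g$ and its ordinary enveloping algebra $\mathcal U(\mathfrak g)$.

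- Powers of an ideal of finite codimension in $\mathcal U(\mathfrak g)$ have finite codimension [J, Chapter VI].
- In characteristic zero, $\mathfrak g$ has a faithful finite-dimensional representation in which its nilradical acts nilpotently [J, Chapter VI].
- In characteristic $p$, every $g\in\mathfrak g$ has a nonzero polynomial without constant term whose value at $g$ is central in $\mathcal U(\mathfrak g)$ [J, Chapter VI].
- In characteristic $p$, the ideal $P$ generated by the central elements of augmentation zero satisfies $\bigcap_nP^n=0$ (Hochschild [H]).

**Proof of Theorem D.** Since $L$ is monoidal, $\mathfrak g=(L,\alpha^{-1}[\,,])$ is a Lie algebra with automorphism $\sigma=\alpha$. It suffices to find an ideal $I\subset\mathcal U(\mathfrak g)$ of finite codimension with $\sigma I=I$ and $I\cap\mathfrak g=0$. The Yau twist $(\mathcal U(\mathfrak g)/I)_\sigma$ is then the required algebra.

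*Characteristic $p$.* The ideal $P$ above satisfies $\sigma P=P$. It has finite codimension by the third fact and the ordinary PBW theorem. The subspaces $P^n\cap\mathfrak g$ decrease and have zero intersection, so one of them is zero. Take the corresponding power $I=P^n$.

*Characteristic zero.* First assume that $k$ is algebraically closed. Let $\mathfrak r$ and $\mathfrak n$ be the radical and nilradical of $\mathfrak g$. The automorphism $\sigma$ permutes the finitely many characters by which $\mathfrak r$ acts on the composition factors of the $\mathfrak r$-module $\mathfrak g$. Their common kernel is $\mathfrak n$, so they span $(\mathfrak r/\mathfrak n)^*$. Hence $\sigma$ has finite order on $\mathfrak r/\mathfrak n$.

Choose a faithful representation $\pi$ of dimension $N$ in which $\mathfrak n$ acts nilpotently. Consider the composition factors of all the representations $\pi\sigma^j$, $j\in\mathbb Z$. On each factor $\mathfrak n$ acts as zero. Since $[\mathfrak g,\mathfrak r]\subset\mathfrak n$, the radical acts by a character of $\mathfrak r/\mathfrak n$. By the previous paragraph, only finitely many characters occur.

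Each factor is also a simple module of dimension at most $N$ over a fixed Levi subalgebra, and there are finitely many such modules. So only finitely many factors occur, up to isomorphism. The intersection $Q$ of their annihilators has finite codimension, and
$$Q^N\subset I:=\bigcap_{j\in\mathbb Z}\ker(\pi\sigma^j).$$
This ideal $I$ has the required properties.

For general $k$ of characteristic zero, construct $\bar I$ over $\bar k$ and put $I=\bar I\cap\mathcal U(\mathfrak g)$. The quotient $\mathcal U(\mathfrak g)/I$ is a finitely generated $k$-subalgebra of a matrix algebra over $\bar k$. It therefore lies in a matrix algebra over a finite extension of $k$, and so is finite-dimensional. ∎
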